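\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\hc}{h_{\mu,\mathrm{cond}}}
\newcommand{\hs}{h_{\mu,\triangle}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}

\title{Convergence of the conditional entropy of ordinal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the conditional entropy of ordinal patterns, introduced by Unakafov and Keller as an estimator of the Kolmogorov-Sinai entropy. We prove that it converges to the Kolmogorov-Sinai entropy for every piecewise monotone interval map and every invariant probability measure. Countably many monotone pieces are allowed if they form a partition of finite entropy, and this condition on their measures cannot be weakened. For ergodic Markov shifts over any finite alphabet the error is exponentially small in the order $d$. For the logistic map $4x(1-x)$ it is asymptotically $-\kappa/d^2$ with an explicit constant $\kappa$. Finally, the convergence does not follow from the equality of permutation and Kolmogorov-Sinai entropy, and the sorting entropy fails to converge already for a logistic map.
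\end{abstract}

\section{Introduction}

How can the Kolmogorov-Sinai (KS) entropy of a system be recovered from the order relations in its orbits? The best known answer is the permutation entropy \cite{BP}, the Shannon entropy of the ordinal patterns of order $d$ divided by $d$. Bandt, Keller and Pompe \cite{BKP} proved that it converges to the KS entropy for piecewise monotone interval maps. Gutjahr and Keller \cite{GK19} extended this to aperiodic maps with countably many monotony intervals forming a partition of finite entropy. Maga and Szepessy \cite{MS} recently showed that the equality can fail without the entropy condition.

Since the permutation entropy converges slowly, Unakafov and Keller \cite{UK} proposed to use the conditional entropy of an ordinal pattern given the preceding one. They proved that it equals the KS entropy for ergodic Markov shifts over two symbols and, from some order on, for systems of bounded period. For other systems their main theorem bounds its upper limit by that of the permutation entropy. It needs the hypothesis that the permutation entropy eventually decreases or that its counterpart for increments, the sorting entropy, converges. They left open whether either hypothesis holds, even for the logistic maps. For a later comparison of conditional and ordinary permutation entropy see \cite{GK20}.

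The theorems of \cite{BKP,GK19} yield convergence of the conditional entropy only in the Ces\`aro sense (see Section~\ref{sec:inter}). To our knowledge its convergence has remained open, also in the following example, which motivated its introduction.

\begin{example}\label{ex:log}
Let $f_\lambda(x)=\lambda x(1-x)$ on $[0,1]$ with $0\le\lambda\le4$. The numerical results in \cite{UK} indicate that the conditional entropy approximates the KS entropy of these maps well. We shall see that it converges to the KS entropy for every $\lambda$ and every invariant measure, and that for $\lambda=4$ with the absolutely continuous measure its error is of exact order $d^{-2}$. This cannot be obtained by verifying the hypotheses of \cite{UK}, because both fail at the Feigenbaum parameter.
\end{example}

Our main result is that the conditional entropy converges to the KS entropy for all maps with a monotony partition of finite entropy (Theorem~\ref{th:main}). Neither continuity, ergodicity nor aperiodicity is needed. We then determine how fast it converges for Markov shifts over an arbitrary alphabet (Theorem~\ref{th:markov}) and for the map $f_4$ (Theorem~\ref{th:logistic}), and we show that the entropy condition is optimal (Theorem~\ref{th:sharp}).

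Section~\ref{sec:prelim} contains the notation and the known results we use. The four theorems are stated in Section~\ref{sec:results}. In Section~\ref{sec:inter} we compare the conditional entropy with the permutation and sorting entropy. Section~\ref{sec:concl} lists open questions, and the proofs of the theorems are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov-Sinai entropy}

Throughout, $\Omega\subseteq\mathbb R$ is a Borel set, $T:\Omega\to\Omega$ is measurable and $\mu$ is a $T$-invariant Borel probability measure. We write $H$ for the Shannon entropy, with natural logarithms, of a countable partition or of a discrete random variable. For a finite partition $\cP$ let $\cP_n=\bigvee_{k=0}^{n-1}T^{-k}\cP$. The differences $H(\cP_{n+1})-H(\cP_n)$ decrease to the entropy rate $h_\mu(T,\cP)$, and the KS entropy is $h_\mu(T)=\sup_\cP h_\mu(T,\cP)$; see \cite{Walters}.

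For $\omega\in\Omega$ put $x_k=T^k(\omega)$. The set of periodic points is contained in each of its preimages and has the same measure. Hence almost every orbit is either periodic or \emph{injective}, that is, all $x_k$ are different.

\subsection{Ordinal patterns and their entropies}

We order the times $k$ by the values $x_k$, breaking ties as in \cite{UK}:
\[
k\prec l\quad\Longleftrightarrow\quad x_k<x_l,\ \text{ or }\ x_k=x_l\text{ and }k>l.
\]

\begin{definition}
The \emph{ordinal pattern} $O_d(\omega)$ of order $d$ is the restriction of $\prec$ to $\{0,\dots,d\}$. The partition generated by $O_d$ is the \emph{ordinal partition} $\cP(d)$. The \emph{permutation entropy} of order $d$ is $H(\cP(d))/d$. The \emph{sorting entropy} and the \emph{conditional entropy} of order $d$ are
\[
\hs(T,d)=H(\cP(d+1))-H(\cP(d)),\qquad \hc(T,d)=H(\cP(d)_2)-H(\cP(d)).
\]
\end{definition}

The succeeding pattern $O_d'=O_d\circ T$ is identified with the restriction of $\prec$ to $\{1,\dots,d+1\}$. Since $H(O_d)=H(O_d')$, we have
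\begin{equation}\label{eq:back}
\hc(T,d)=H(O_d'\mid O_d)=H(O_d\mid O_d').
\end{equation}
We shall work with the last expression. It measures the uncertainty about the position of $x_0$ among $x_1,\dots,x_d$ when the order of $x_1,\dots,x_{d+1}$ is known.

Two known facts are used. First, by \cite[Section~6.1 and Lemma~7]{UK},
\begin{equation}\label{eq:sandwich}
h_\mu(T,\cP(d))\le\hc(T,d)\le\hs(T,d).
\end{equation}
Second, for every system on a Borel set $\Omega\subseteq\mathbb R$,
\begin{equation}\label{eq:KS}
\lim_{d\to\infty}h_\mu(T,\cP(d))=h_\mu(T);
\end{equation}
see \cite{KS} and \cite[Theorem~5(i)]{KUU}. Together they give
\begin{equation}\label{eq:lower}
\varliminf_{d\to\infty}\hc(T,d)\ge h_\mu(T).
\end{equation}

\section{Conditional entropy and Kolmogorov-Sinai entropy}\label{sec:results}

\subsection{Piecewise monotone maps}

\begin{definition}
A \emph{monotony partition} is a finite or countable partition $\cM$ of $\Omega$ such that each $M\in\cM$ is the intersection of $\Omega$ with an interval, possibly a single point, and $T$ is non-decreasing or non-increasing on $M$.
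\end{definition}

\begin{theorem}\label{th:main}
If $T$ has a monotony partition $\cM$ with $H(\cM)<\infty$, then
\[
\lim_{d\to\infty}\hc(T,d)=h_\mu(T).
\]
Moreover, there are numbers $\varepsilon_m\to0$ such that for all $d\ge m\ge1$
\begin{equation}\label{eq:quant}
\hc(T,d)\le H(\cP(m)_{d-m+2})-H(\cP(m)_{d-m+1})+\varepsilon_m .
\end{equation}
\end{theorem}

The proof is given in Subsection~\ref{pf:main}. The condition $H(\cM)<\infty$ is automatic for finitely many pieces. So the theorem covers all invariant measures of logistic and other multimodal maps, of $\beta$-transformations and of interval exchanges. It also covers the Gauss map with the Gauss measure.

As in \cite{BKP,GK19}, monotonicity serves to pull order relations back by one step. We show that a pattern of fixed order $m$, together with $O_d'$, determines $O_d$ outside a small set that does not depend on $d$. On that set the trivial bound for the missing information is $\ln(d+1)$, which is too large. The main step is to replace it by a bound that is uniformly integrable in $d$.

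\subsection{Markov shifts}

Let $Q=(q_{ab})$ be an irreducible stochastic matrix over $A=\{0,\dots,l\}$, and let $\mu$ be the stationary Markov measure for the shift $\sigma$ on one-sided sequences over $A$. We order the sequences lexicographically and identify them with a Cantor set in $\mathbb R$ by an increasing homeomorphism. The resulting patterns are those of the lexicographic-like observables in \cite{UK}.

For two symbols the conditional entropy of every order equals the KS entropy \cite[Theorem~5]{UK}. The proof uses the Markov property of the ordinal partitions, which is lost for larger alphabets. The equality nevertheless survives up to an exponentially small error.

\begin{theorem}\label{th:markov}
For every such Markov shift there are $C>0$ and $\theta\in(0,1)$ with
\[
|\hc(\sigma,d)-h_\mu(\sigma)|\le C\theta^d\quad\text{for all }d\ge1 .
\]
\end{theorem}

The proof is given in Subsection~\ref{pf:markov}.

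\subsection{The logistic map}

The map $f_4$ with the invariant density $1/(\pi\sqrt{x(1-x)})$ is isomorphic to a Bernoulli shift and has KS entropy $\ln2$. Unlike the shift, it has a turning point. A pattern usually does not reveal on which side of the turning point the nearest orbit point lies, and this changes the rate.

\begin{theorem}\label{th:logistic}
For $f_4$ with the above measure, $\hc(f_4,d)\le\ln2$ for all $d$, and
\[
\hc(f_4,d)=\ln2-\frac{\kappa}{d^2}+o\Bigl(\frac1{d^2}\Bigr),
\]
where
\[
\kappa=\frac52-\sum_{r=1}^\infty\frac{(3-2^{1-r})\,r\ln2-1+2^{-r}}{(2^r-1)^2}\approx1.17 .
\]
\end{theorem}

The proof is given in Subsection~\ref{pf:logistic}. In particular, the error has no term of order $1/d$.

\subsection{Monotony partitions of infinite entropy}

No weaker condition on the measures of the monotony intervals is sufficient in Theorem~\ref{th:main}.

\begin{theorem}\label{th:sharp}
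Let $(p_i)_{i\in\mathbb N}$ be a probability vector with positive entries and infinite entropy. Then there is a system with a monotony partition $\{M_i\}$ such that $\mu(M_i)=p_i$ for all $i$, $h_\mu(T)=0$ and $\hc(T,d)\to\infty$.
\end{theorem}

The proof is given in Subsection~\ref{pf:sharp}. Its idea of joining zero-entropy components that look random for longer and longer times is that of the examples in \cite{MS}. Here the measures of the pieces are prescribed.

\section{Comparison with permutation and sorting entropy}\label{sec:inter}

Up to a term $O(1/d)$, the permutation entropy is the Ces\`aro mean of the sorting entropies. If it converges to a finite KS entropy, then by \eqref{eq:sandwich} and \eqref{eq:lower} the Ces\`aro means of $|\hc(T,d)-h_\mu(T)|$ tend to zero. This is what the results of \cite{BKP,GK19} give. The following proposition shows that one cannot conclude more in general. Thus the additional hypotheses in \cite[Corollary~2]{UK} cannot simply be omitted.

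\begin{proposition}\label{pr:spike}
There is an ergodic Lebesgue measure-preserving map $T$ of $[0,1]$ with $\lim_d H(\cP(d))/d=h_\mu(T)=0$ and $\hc(T,4^n)\ge\ln2$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Consider the map $z\mapsto z+1$ on the $4$-adic integers $z=\sum_{n\ge0}z_n4^n$ with Haar measure. It is ergodic and has zero entropy. Let $\tau_0$ and $\tau_1$ be the permutations of $\{0,1,2,3\}$ with the values $(0,2,1,3)$ and $(0,1,3,2)$. The map
\[
z\mapsto\frac{z_0}4+\sum_{n\ge1}\tau_{z_0\bmod2}(z_n)\,4^{-n-1}
\]
is an isomorphism onto $[0,1]$ with Lebesgue measure. Let $T$ be the transported map. For $d<4^n$ the numbers $z,\dots,z+d$ are different modulo $4^n$, so $O_d$ is almost surely a function of $z\bmod4^n$. Hence $H(\cP(d))\le\ln(4d)$.

Now let $d=4^n$ and $t=z\bmod4^n$. Let $\xi$ and $\xi'$ be the signs of $x_d-x_0$ and $x_{d+1}-x_1$. Then $O_d$ determines $\xi$, and $O_d'$ is a function of $(t,\xi')$. The signs of $\tau_i(c+1\bmod4)-\tau_i(c)$ for $c=0,1,2,3$ are $(+,-,+,-)$ for $i=0$ and $(+,+,-,-)$ for $i=1$. Given $t$, the digit $z_n$ is uniformly distributed. The sign $\xi$ is read from one of these two lists at $z_n$, and $\xi'$ from the other at $z_n$ or, if $t=4^n-1$, at $z_n+1\bmod 4$. So $\xi$ and $\xi'$ are independent fair signs given $t$. By \eqref{eq:back}, $\hc(T,d)\ge H(\xi\mid t,\xi')=\ln2$.
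\end{proof}

Next, Theorem~\ref{th:main} is false for the sorting entropy. Let $\lambda_\infty$ be the accumulation point of the period-doubling cascade of the logistic family. The attractor of $f_{\lambda_\infty}$ is a Cantor set with the following structure \cite{dMvS}. For each $n\ge0$ it splits into $2^n$ \emph{pieces of level $n$}, which lie in disjoint intervals and are permuted cyclically. Each piece of level $n$ consists of two pieces of level $n+1$. Let $\mu$ be the invariant measure on the attractor; it gives mass $2^{-n}$ to each piece of level $n$.

\begin{proposition}\label{pr:feig}
For $T=f_{\lambda_\infty}$ and $2^{n-1}\le d<2^n$, the partition $\cP(d)$ coincides modulo $\mu$ with the partition into pieces of level $n$. Consequently $\hc(T,d)=0$ for all $d$, while $\hs(T,d)$ equals $\ln2$ if $d+1$ is a power of $2$ and equals $0$ otherwise.
\end{proposition}

\begin{proof}
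The points $x_0,\dots,x_d$ lie in different pieces of level $n$, so the piece of $x_0$ determines $O_d$. Conversely, for $k<n$ the points $x_0$ and $x_{2^k}$ lie in the two different halves of one piece of level $k$. Their order tells which half contains $x_0$, so $O_d$ determines the piece of level $n$. Thus $H(\cP(d))=n\ln2$, and $O_d$ determines $O_d'$.
\end{proof}

Here the permutation entropy increases from $d=2^n-1$ to $d=2^n$ for every $n\ge2$, and the sorting entropy has no limit. Both hypotheses of \cite[Theorem~1(ii)]{UK} therefore fail within the logistic family.

\section{Conclusions}\label{sec:concl}

The conditional entropy of ordinal patterns converges to the KS entropy on the whole class of maps treated in \cite{BKP,GK19}. It does so even where the sorting entropy has no limit. The two rates we have found suggest that the speed depends on whether the borders between the branches can be read from a pattern. The following questions remain open.
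\begin{enumerate}
\item Is the error $O(d^{-2})$ for other unimodal maps with an absolutely continuous invariant measure?
\item For which smooth systems of higher dimension, and which observables, does the conditional entropy converge to the KS entropy? By Proposition~\ref{pr:spike}, the corresponding statement for the permutation entropy is not enough in itself.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}\label{pf:main}

We need two lemmas. The first describes a set on which $O_d$ can be reconstructed exactly. Let $\Gamma_m$ consist of the points $\omega$ such that
\begin{enumerate}
\item[(a)] $\omega$ is periodic with period at most $m$, or
\item[(b)] the orbit of $\omega$ is injective, and there are $k,l\in\{1,\dots,m\}$ such that $x_k<x_0<x_l$ and these three points lie in the same element of $\cM$.
\end{enumerate}

\begin{lemma}\label{le:predict}
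We have $\mu(\Gamma_m)\to1$. For $d\ge m$ there is a function of $(O_m,O_d')$ that equals $O_d$ on $\Gamma_m$.
\end{lemma}

\begin{proof}
The sets $\Gamma_m$ increase, and their union contains all periodic points. Fix $M\in\cM$. Let $S$ be the set of $\omega\in M$ whose orbit is injective and never enters $M\cap(-\infty,\omega)$. Suppose $\mu(S)>0$. By the Poincar\'e recurrence theorem, some $\omega\in S$ returns infinitely often to $S\cap(-\infty,c)$ for every rational $c>\omega$. Choose $k\ge1$ with $x_k\in S$. Then $x_k>\omega$, and we can choose a rational $c\in(\omega,x_k)$. As $x_k\in S$, the orbit does not enter $S\cap(-\infty,c)$ after time $k$, a contradiction. So $\mu(S)=0$. The same holds for the right side of $\omega$, and the first claim follows.

The pattern $O_d'$ contains the order of $\{1,\dots,d\}$, so only the position of $0$ has to be found. On $\Gamma_m$ the time $0$ has an immediate $\prec$-predecessor $a$ in $\{0,\dots,m\}$, which is known from $O_m$. We use the following rule.
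\begin{itemize}
\item If $a+1$ and $1$ are adjacent in $O_d'$, place $0$ immediately above $a$.
\item Otherwise let $b$ be the immediate successor of $0$ in $O_m$. Place $0$ between $a$ and $b$. For $k\in\{1,\dots,d\}$ with $a\prec k\prec b$, declare $k\prec0$ exactly if $k+1$ lies between $a+1$ and $1$ in $O_d'$.
\end{itemize}

In case (a), with minimal period $p$, the tie-breaking makes $p$ the immediate predecessor of $0$ in both $O_m$ and $O_d$. It also makes $p+1$ the immediate predecessor of $1$ in $O_d'$. So the first alternative applies and is correct.

In case (b), the points $x_a<x_0<x_b$ lie in one element of $\cM$. Since the orbit is injective, $T$ is strictly monotone on the orbit points in $[x_a,x_b]$. Hence for $a\prec k\prec b$ we have $k\prec0$ if and only if $k+1$ lies between $a+1$ and $1$. So both alternatives are correct.
\end{proof}

The second lemma controls the cost of describing $O_d$ elsewhere. Call $k\in\{1,\dots,d\}$ a \emph{neighbor} if it is adjacent to $0$ in $O_d$; there are one or two neighbors. Let $N_d\in\{1,\dots,d\}$ be the minimum, over the neighbors $k$, of the distance between the ranks of $1$ and $k+1$ in $O_d'$. The proof of the next bound is a counting argument in the spirit of Kac's lemma on return times.

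\begin{lemma}\label{le:tail}
For all $M\in\cM$ and all $d,K\in\mathbb N$,
\[
\mu(M\cap\{N_d\ge K\})\le3/K .
\]
\end{lemma}

\begin{proof}
We may assume $2\le K\le d$. On an orbit of period at most $d$ we have $N_d=1$, as seen in case (a) above. On almost every other orbit, any $d+1$ successive points are different. Fix such an orbit. Sort the times $1,\dots,2d+1$ by $\prec$ and cut the list into $\lceil(2d+1)/K\rceil$ groups of at most $K$ consecutive entries.

Suppose that $0\le t<t'\le d$, that $x_t,x_{t'}\in M$, and that $t+1$ and $t'+1$ lie in the same group. Among $x_{t+1},\dots,x_{t+d}$ let $x_k$ be the point next to $x_t$ in the direction of $x_{t'}$; possibly $k=t'$. Then $x_k\in M$, and by monotonicity $x_{k+1}$ lies between $x_{t+1}$ and $x_{t'+1}$. As $x_{t+1},\dots,x_{t+d+1}$ are different, $k+1$ belongs to the same group as $t+1$. Therefore $N_d(T^t\omega)\le K-1$.

It follows that each group contains at most one time $t+1$ with $0\le t\le d$ and $T^t\omega\in M\cap\{N_d\ge K\}$. Integrating over $\omega$ gives
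\[
(d+1)\,\mu(M\cap\{N_d\ge K\})\le\Bigl\lceil\frac{2d+1}K\Bigr\rceil\le\frac{3d+1}K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\rho_n=\sum_{M\in\cM}\min\{\mu(M),3\cdot2^{-n}\}$. By Lemma~\ref{le:tail}, $\mu(N_d\ge2^n)\le\rho_n$ for all $d$. Since $H(\cM)<\infty$,
\begin{equation}\label{eq:rho}
\sum_{n\ge0}\rho_n\le\sum_{M\in\cM}\mu(M)\Bigl(\log_2\frac3{\mu(M)}+3\Bigr)<\infty .
\end{equation}

Let $d\ge m$ and $\beta=\beta_m=1-\mu(\Gamma_m)$. Define $W=0$ on $\Gamma_m$. Outside $\Gamma_m$, take the smallest neighbor $k$ realizing $N_d$. Let $W\in\{4N_d-3,\dots,4N_d\}$ encode $N_d$ and the answers to the two questions whether $k+1\prec1$ and whether $k\prec0$. If $W>0$, then $W$ and $O_d'$ determine $k$ and the position of $0$. Together with Lemma~\ref{le:predict} this shows that $O_d$ is a function of $(O_m,O_d',W)$. Hence $H(O_d\mid O_m,O_d')\le H(W)$.

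Give the value $0$ the weight $1-\beta$ and each $w\ge1$ the weight $\beta/(2w^2)$. These weights sum to at most $1$. With $H_2$ denoting the binary entropy function, Gibbs' inequality yields
\[
H(W)\le H_2(\beta)+\beta\ln32+2\int_{\Omega\setminus\Gamma_m}\ln N_d\,d\mu .
\]
Since $\log_2N_d\le\#\{n\ge0:N_d\ge2^n\}$, we obtain
\[
H(W)\le\varepsilon_m:=H_2(\beta_m)+\beta_m\ln32+2\ln2\sum_{n\ge0}\min\{\beta_m,\rho_n\}.
\]
This bound does not depend on $d$. It tends to zero by Lemma~\ref{le:predict}, \eqref{eq:rho} and dominated convergence.

The pattern $O_d$ determines $O_m$, and $O_d'$ determines $O_m\circ T^i$ for $1\le i\le d-m+1$. So by \eqref{eq:back},
\begin{align*}
\hc(T,d)&=H(O_m\mid O_d')+H(O_d\mid O_m,O_d')\\
&\le H(O_m\mid O_m\circ T,\dots,O_m\circ T^{d-m+1})+\varepsilon_m ,
\end{align*}
which is \eqref{eq:quant}. Letting $d\to\infty$ gives
\[
\varlimsup_{d\to\infty}\hc(T,d)\le h_\mu(T,\cP(m))+\varepsilon_m\le h_\mu(T)+\varepsilon_m .
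\]
Now let $m\to\infty$ and use \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:markov}}\label{pf:markov}

If $Q$ is a permutation matrix, the measure sits on one periodic orbit, and both entropies vanish for large $d$ by \cite[Theorem~6]{UK}. Assume that this is not the case. Then cylinders of length $d$ have measure at most $C\theta^d$, and almost every orbit is injective. Moreover, a fixed cylinder of positive measure is missed by $x_0,\dots,x_{d-1}$ with probability at most $C\theta^d$. These are standard properties of finite irreducible chains. The constants $C>0$ and $\theta<1$ may change from line to line. We consider only admissible sequences, that is, those whose transitions all have positive probability. Let $s_k$ be the first letter of $x_k$.

Put a \emph{cut} between the letters $a$ and $a+1$ if
\[
\max\{b:q_{ab}>0\}\ge\min\{b:q_{a+1,b}>0\}.
\]
If there are $c$ cuts, they divide $A$ into $c+1$ \emph{blocks}. The shift is strictly increasing on the sequences that start in a given block, and every letter has at most one predecessor in a given block. At each cut there are words $u,v$ of equal length, with $v$ lexicographically smaller than $u$, such that $au$ and $(a+1)v$ are admissible. Indeed, if the maximum and the minimum above differ, take these two letters. If they agree, take two different admissible words starting with their common value. Let $t_k$ be the block of $s_k$.

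List the times $0,\dots,d-1$ in increasing $\prec$-order. Call consecutive entries $k\prec k'$ a \emph{descent} if $k'+1\prec k+1$. Descents occur only where the block changes. Let $\Gamma$ be the event that there are $c$ descents. It is determined by $O_d$, and on $\Gamma$ the pattern $O_d$ determines $t_0,\dots,t_{d-1}$. By monotonicity on blocks, $\Gamma$ occurs whenever $x_0,\dots,x_{d-1}$ visit the cylinders of all the words $au$ and $(a+1)v$. Hence $\eta:=1-\mu(\Gamma)\le C\theta^d$.

By the chain rule and \eqref{eq:back},
\begin{equation}\label{eq:chain}
\hc(\sigma,d)=H(t_0\mid O_d')+H(O_d\mid t_0,O_d')-H(t_0\mid O_d,O_d').
\end{equation}
The last entropy is at most $\eta\ln|A|$. On $\sigma^{-1}\Gamma$ the pattern $O_d'$ determines $t_1,\dots,t_d$, and with $t_0$ it then determines $O_d$. So the middle term is at most $\eta\ln(d+1)$.

It remains to estimate the first term. Since $(t_0,s_1)$ determines $s_0$, the Markov property gives
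\[
H(t_0\mid s_1,s_2,\dots)=H(t_0\mid s_1)=H(s_0\mid s_1)=h_\mu(\sigma).
\]
Therefore
\begin{align*}
0\le H(t_0\mid O_d')-h_\mu(\sigma)&\le H(s_1\mid O_d')=H(s_0\mid O_d)\\
&\le\eta\,d\ln|A|+H(s_0\mid t_0,\dots,t_{d-1}).
\end{align*}
The admissible sequences with given $t_0,\dots,t_{d-1}$ form an order interval. Its measure is at most $|A|C\theta^d$, because these blocks and $s_{d-1}$ determine $s_0,\dots,s_{d-1}$. At most $|A|-1$ of these disjoint intervals contain sequences with different first letters. Hence $H(s_0\mid t_0,\dots,t_{d-1})\le C\theta^d$. Inserting these bounds into \eqref{eq:chain} and enlarging $\theta$ slightly finishes the proof.\qed

\subsection{Proof of Theorem~\ref{th:logistic}}\label{pf:logistic}

The increasing homeomorphism $y\mapsto\sin^2(\pi y/2)$ carries the tent map $y\mapsto1-|2y-1|$ with Lebesgue measure to $f_4$ with its measure. It preserves ordinal patterns, so we work with the tent map. Its inverse branches are $g_0(y)=y/2$ and $g_1(y)=1-y/2$. Let $(s_k)_{k\in\mathbb Z}$ be independent fair bits, and let $(x_k)_{k\in\mathbb Z}$ be the orbit with $x_k=g_{s_k}(x_{k+1})$. Each $x_k$ is uniformly distributed and independent of the bits $s_l$ with $l<k$. We ignore the null set on which some $x_k$ is rational. Put
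\[
z_k=d\,(2x_k-1),\qquad\text{so that}\qquad|z_k|=d\,(1-x_{k+1}).
\]

Let $j$ be the time in $\{0,\dots,d-1\}$ that minimizes $|z_j|$. Equivalently, $x_{j+1}$ is the largest of $x_1,\dots,x_d$. So $O_d$ determines $j$. It also determines $s_k$ for $0\le k<d$, $k\ne j$, since $s_k=1$ if and only if $x_k>x_j$. Finally, it determines the event
\[
\Lambda=\{x_0>x_{j+1}\}=\{|z_{-1}|<|z_j|\}.
\]

The proof has three steps. Lemma~\ref{le:exact} expresses the error by the event that changing $s_j$ changes the pattern. Lemma~\ref{le:tight} discards the negligible parts of this event, and Lemma~\ref{le:limit} evaluates the rest.

Let $\tilde x_0,\dots,\tilde x_{d-1}$ be the points obtained by replacing $s_j$ with $1-s_j$. Then $\tilde x_k=x_k$ for $k>j$, and $\tilde x_j=1-x_j$. Let $q_k$ be the fixed point of the affine contraction $g_{s_k}\circ\dots\circ g_{s_{d-1}}$, and let $\tilde q_k$ be the corresponding fixed point after the replacement. Then
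\begin{equation}\label{eq:fix}
x_d-x_k=(1\pm2^{k-d})(x_d-q_k),\qquad|x_k-q_k|,\ |\tilde x_k-\tilde q_k|\le2^{k-d}.
\end{equation}
The description of patterns by periodic points goes back to \cite{BKP}. Define the intervals
\[
J=\bigl(\max_{k\prec d}q_k,\ \min_{k\succ d}q_k\bigr),\qquad
\tilde J=\bigl(\max_{k\prec d}\tilde q_k,\ \min_{k\succ d}\tilde q_k\bigr).
\]
Here $0\le k<d$, and $\prec$ refers to the original orbit in both cases. An empty maximum is $0$, an empty minimum is $1$, and $\tilde J$ may be empty.

For $r\ge0$ let $B_r$ be the event that $\Lambda$ occurs, $r\le j$, and $x_d$ lies between $x_{j-r}$ and $\tilde x_{j-r}$. Equivalently,
\begin{multline}\label{eq:Br}
B_r=\bigl\{r\le j,\ |z_{-1}|<|z_j|,\ |z_{d+r}|<|z_j|,\\
(s_d,\dots,s_{d+r-1})=(s_{j-r},\dots,s_{j-1})\bigr\}.
\end{multline}
Put $B=\bigcup_rB_r$ and
\[
\Phi(p,q)=p\ln p+q\ln q-(p+q)\ln\frac{p+q}2 .
\]
The function $\Phi$ is symmetric and homogeneous of degree one. It satisfies $0\le\Phi(p,q)\le|p-q|\ln2$, because $H_2(t)\ge2\min\{t,1-t\}\ln2$.

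\begin{lemma}\label{le:exact}
We have $\ln2-\hc(f_4,d)=\E[1_B\Psi]$, where
\[
\Psi=\frac{\Phi(|J|,|\tilde J|)}{|J\triangle\tilde J|}\in[0,\ln2]
\]
and $0/0:=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:back} and stationarity, $\hc(f_4,d)$ is the entropy of the position of $x_{-1}$ among $x_0,\dots,x_{d-1}$ given $O_d$.

Outside $\Lambda$, the point $x_{-1}$ is farther from $1/2$ than $x_j$, so $x_{-1}>x_j$ if and only if $s_{-1}=1$. Its order relative to the other $x_k$ is determined by $s_{-1}$, $s_k$ and the order of $x_0$ and $x_{k+1}$. So given $O_d$, the position is equivalent to $s_{-1}$ and has entropy $\ln2$. On $\Lambda$, the point $x_{-1}$ is adjacent to $x_j$ and lies above it if and only if $s_j=0$. Thus
\begin{equation}\label{eq:sumphi}
\ln2-\hc(f_4,d)=\sum_{\pi}\Phi\bigl(p_0(\pi),p_1(\pi)\bigr),\qquad p_i(\pi)=\Pr(O_d=\pi,\ s_j=i),
\end{equation}
where $\pi$ runs over the patterns that make up $\Lambda$.

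Fix such a $\pi$ and $i\in\{0,1\}$. They determine a word $s_0\dots s_{d-1}$. Let $J_i$ be the set of values of $x_d$ for which, with this word, all comparisons of $x_d$ with $x_0,\dots,x_{d-1}$ agree with $\pi$. By the first formula in \eqref{eq:fix}, on the event $\{O_d=\pi\}$ we have $J_{s_j}=J$ and $J_{1-s_j}=\tilde J$.

We claim that an orbit with this word and with $x_d\in J_i$ has the pattern $\pi$. Compare it with an orbit having the pattern $\pi$, and consider the pairs $k<l$ by downward induction on $l$. The case $l=d$ is the definition of $J_i$. Let $l<d$. If $j\notin\{k,l\}$, the order of $x_k$ and $x_l$ is determined by $s_k$, $s_l$ and the order of $x_{k+1}$ and $x_{l+1}$. These agree for the two orbits. If $\{k,l\}=\{j,n\}$, then $x_{n+1}<x_{j+1}$ for both orbits. So for both of them $x_n>x_j$ holds if and only if $s_n=1$. This proves the claim.

Consequently $p_i(\pi)=2^{-d}|J_i|$. On $\Lambda$, the event $B$ occurs exactly if $x_d\notin\tilde J$. Hence $\Pr(B\cap\{O_d=\pi\})=2^{-d}|J_0\triangle J_1|$, and the lemma follows from \eqref{eq:sumphi}.
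\end{proof}

In particular, $\hc(f_4,d)\le\ln2$. For the remaining steps put $L=\lceil4\log_2d\rceil$ and
\[
V_k^n=\{|z_k|\le d\,2^{-n}\}.
\]
For $n\ge1$, this is the event that $s_{k+1}\dots s_{k+n}$ is the word $10\dots0$. This word cannot overlap itself. So events $V_k^n$ at distance less than $n$ are disjoint, and events at mutual distances at least $n$ are independent. This has two consequences.
\begin{enumerate}
\item[(V1)] For $\ell$ different times $k$, all $V_k^n$ occur with probability at most $2^{-n\ell}$.
\item[(V2)] For $\ell$ consecutive times $k$, no $V_k^n$ occurs with probability at most $(1-2^{-n})^\ell$.
\end{enumerate}
For (V2), note that $V_k^n$ excludes the earlier events that overlap it and is independent of the other earlier ones. So its probability given that none of them occurs is at least $2^{-n}$.

Write $B_{r,U}=B_r\cap\{|z_j|\le U\}$. For fixed $R$ and $U$ and large $d$, the events $B_{0,U},\dots,B_{R,U}$ are disjoint. Indeed, $B_{r,U}\subseteq V_{d+r}^n$ with $n=\lfloor\log_2(d/U)\rfloor>R$.

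\begin{lemma}\label{le:tight}
We have
\[
\lim_{R,U\to\infty}\ \varlimsup_{d\to\infty}\ d^2\Pr\Bigl(B\setminus\bigcup_{r\le R}B_{r,U}\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
Define $n\ge0$ by $2^{-n-1}<|z_j|/d\le2^{-n}$. Then $\Pr(n>L)\le d\,2^{-L}\le d^{-3}$. For a given value of $j$, the equality of words in \eqref{eq:Br} has probability $2^{-r}$. So the events $B_r$ with $r>d/10$ have total probability at most $2d\,2^{-d/10}$.

Now let $d$ be large, and fix $r\le d/10$ and values $n\le L$ and $j\ge r$. With these values, $B_r$ implies the following:
\begin{enumerate}
\item[(i)] $V_{-1}^n$, $V_j^n$ and $V_{d+r}^n$ occur;
\item[(ii)] the two words in \eqref{eq:Br} are equal;
\item[(iii)] no $V_k^{n+1}$ with $0\le k<d$ occurs.
\end{enumerate}
If $j\le d/2$, the bits $s_d,\dots,s_{d+r-1}$ are not involved in (i), and the bits with index in $[0.6d,0.9d]$ are involved in neither (i) nor (ii). If $j>d/2$, the same is true for $s_{j-r},\dots,s_{j-1}$ and for the bits with index in $[0.1d,0.4d]$, respectively. In both cases at least $d/4$ consecutive events in (iii) depend only on the free bits.

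By (V1) and (V2), the probability of (i)--(iii) is at most $2^{-3n}\,2^{-r}\exp(-d\,2^{-n}/8)$. Summing over $j$ gives at most
\[
d^{-2}\,2^{-r}\,a^3e^{-a/8},\qquad a=d\,2^{-n}\ge|z_j| .
\]
As $n$ varies, $a$ runs through a geometric progression with ratio $2$. So the sum of $a^3e^{-a/8}$ is bounded, and its part with $a>U$ tends to zero as $U\to\infty$, both uniformly in $d$. Summing over $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{le:limit}
For fixed $r\ge0$ and $U>0$,
\[
\lim_{d\to\infty}d^2\,\E[1_{B_{r,U}}\Psi]=\int_0^U\!\!\int_0^\infty u\,e^{-u-v}\,\Phi(v+2^{-r}u,\,v)\,dv\,du .
\]
\end{lemma}

\begin{proof}
Fix $K\ge2^{r+4}U$. Call $k$ a \emph{visit} if $|z_k|\le K$, and call $w_k=(s_{k-r},\dots,s_{k-1})$ its \emph{mark}. Let $F$ be the event that $-1$ and $d+r$ are visits. It contains $B_{r,U}$.

\emph{The limit law of the visits.} This is a classical Poisson approximation for rare words (compare \cite{BHJ}), which we verify directly. For an interval $Z\subseteq[-K,K]$ and a word $w$,
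\[
\Pr(z_k\in Z,\ w_k=w)=2^{-r}|Z|/(2d).
\]
The bits $s_k,\dots,s_{k+L-1}$ determine $z_k$ up to $2d^{-3}$. Consider a fixed number $\ell$ of such conditions. If their times have mutual distances greater than $L+r$, their joint probability is asymptotic to the product, uniformly in the times. For arbitrary different times it is $O(d^{-\ell})$ by (V1). Among the tuples of times in $\{0,\dots,d+r-1\}$, only a fraction $O(L/d)$ has an entry within $L+r$ of another entry, of $-1$ or of $d+r$.

Hence $\Pr(F)\sim K^2/d^2$, and the method of factorial moments shows the following. Conditionally on $F$, the three objects
\[
z_{-1},\qquad(z_{d+r},w_{d+r}),\qquad
\Xi=\Bigl\{\Bigl(\tfrac k{d+r},z_k,w_k\Bigr):0\le k<d+r,\ k\text{ a visit}\Bigr\}
\]
converge jointly in distribution to independent limits. The first two limits are uniformly distributed. The third is the Poisson process on $[0,1]\times[-K,K]\times\{0,1\}^r$ with intensity $2^{-r-1}\,dt\,dz$ for each mark.

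The times in the limit process are different and lie in $(0,1)$. So with conditional probability tending to $1$, any two visits in $[-1,d+r]$ are more than $2L$ apart. We assume this from now on. Then $B_{r,U}$ occurs exactly if the point of $\Xi$ with the least modulus $u=|z|$ has $u\le U$, $|z_{-1}|<u$, $|z_{d+r}|<u$ and the mark $w_{d+r}$. The time of this point is $j$.

\emph{The value of $\Psi$.} Suppose that $B_{r,U}$ occurs and that $z_j=u$; the case $z_j=-u$ is symmetric. Introduce the affine coordinate on $\mathbb R$ in which the point
\[
g_{s_{j-r}}\circ\dots\circ g_{s_{j-1}}\bigl(\tfrac12+\tfrac\zeta{2d}\bigr)
\]
has the coordinate $\zeta$. Its unit of length is $2^{-r}/(2d)$. A point $x_k$ has its coordinate in $[-K,K]$ exactly if $k+r$ is a visit with the mark $w_j$, and the coordinate is then $z_{k+r}$. Thus $x_{j-r}$ and $\tilde x_{j-r}$ have the coordinates $u$ and $-u$. The point $x_d$ lies between them, and no other $x_k$ with $0\le k<d$ does.

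Let $-u-\delta$ be the largest negative value of $z$ among the points of $\Xi$ with the mark $w_j$. Assume for the moment that it exists and that $u+\delta\le K/4$. We locate $q_k$ and $\tilde q_k$ by \eqref{eq:fix}, measuring in the new coordinate.
\begin{itemize}
\item If $k\le j-L$ or $j<k\le d-L$, then $q_k$ and $\tilde q_k$ are within $o(1)$ of $x_k$.
\item If $k=j-r$, they are within $o(1)$ of $u$ and $-u$, respectively.
\item If $j-L<k\le j$ and $k\ne j-r$, then $k+r$ is not a visit, so $x_k$ lies outside $[-K,K]$. Also $|\tilde x_k-x_k|\le2^{r+1}U\le K/8$. So $q_k$ and $\tilde q_k$ are farther than $K/2$ from $x_d$, on the side of $x_k$.
\item If $d-L<k<d$, then again $x_k$ lies outside $[-K,K]$. The point $q_k=\tilde q_k$ lies on the same side of $x_d$, at distance at least $\frac23|x_d-x_k|>K/2$.
\end{itemize}
So up to errors $o(1)$ in the endpoints, $J=(-u-\delta,\,u)$ and $\tilde J=(-u-\delta,\,-u)$. With $v=2^{-r-1}\delta$, homogeneity shows that $\Psi$ is asymptotically
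\[
\frac{\Phi(\delta+2u,\delta)}{2u}=\frac{\Phi(v+2^{-r}u,\,v)}{2^{-r}u}.
\]

\emph{Conclusion.} In the limit law, $u$ has the density $e^{-u}$ on $(0,U)$. Given $u$, the conditions on $z_{-1}$ and $(z_{d+r},w_{d+r})$ hold with probability $2^{-r}u^2/K^2$. Independently of them, $v$ has the density $e^{-v}$ in the range $u+\delta\le K/4$, and this range is missed with probability at most $\exp(-2^{-r-1}(K/4-U))$. The functional obtained above is bounded and almost surely continuous for the limit law. Multiplying by $d^2\Pr(F)\to K^2$, we find that every limit point of $d^2\,\E[1_{B_{r,U}}\Psi]$ differs from the asserted integral by at most
\[
U^2\ln2\cdot\exp\bigl(-2^{-r-1}(K/4-U)\bigr).
\]
Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:logistic}]
Let $u$ and $v$ be independent with the densities $ue^{-u}$ and $e^{-v}$. Lemmas~\ref{le:exact}, \ref{le:tight} and~\ref{le:limit} give
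\[
\lim_{d\to\infty}d^2\bigl(\ln2-\hc(f_4,d)\bigr)=\sum_{r\ge0}\E\,\Phi(v+2^{-r}u,\,v)>0 .
\]
With $\varphi(t)=t\ln t$ we have $\Phi(v+cu,v)=\varphi(v+cu)+\varphi(v)-2\varphi(v+cu/2)$. For $0<c<1$, the variable $v+cu$ has the density
\[
\frac{e^{-t}-e^{-t/c}}{(1-c)^2}-\frac{t\,e^{-t/c}}{c(1-c)} .
\]
Let $\gamma$ be Euler's constant. From $\int_0^\infty t\ln t\,e^{-t}dt=1-\gamma$ and $\int_0^\infty t^2\ln t\,e^{-t}dt=3-2\gamma$ we get
\[
\E\,\varphi(v+cu)=(1-\gamma)(1+2c)+\chi(c),\qquad
\chi(c)=\frac{c^2\bigl((3-2c)\ln(1/c)-1+c\bigr)}{(1-c)^2}.
\]
By continuity this extends to the endpoints, with $\chi(0)=0$ and $\chi(1)=5/2$. The terms containing $\gamma$ cancel, so the $r$-th summand is $\chi(2^{-r})-2\chi(2^{-r-1})$. The sum is $\chi(1)-\sum_{r\ge1}\chi(2^{-r})=\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}\label{pf:sharp}

Split $\mathbb N$ into consecutive finite sets $G_1,G_2,\dots$ with at least two elements each, such that $w_n=\sum_{i\in G_n}p_i\le2^{-n}$ for $n\ge2$. Let $h_n>0$ be the entropy of the vector $(p_i/w_n)_{i\in G_n}$. Since $(w_n)$ has finite entropy, $\sum_nw_nh_n=\infty$.

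Embed the lexicographically ordered space of sequences over $G_n$ increasingly as a Cantor set in $[2n,2n+1]$. Let $\Omega$ be the union of these sets and let $T$ be the shift on each of them. The sets $M_i$ of sequences starting with $i$ form a monotony partition.

Let $\nu_n$ be the Bernoulli measure with the probabilities $p_i/w_n$, $i\in G_n$. Let $\nu_{n,\ell}$ be the law of the sequence obtained by drawing $\ell$ letters independently with these probabilities and repeating them periodically. It is invariant and agrees with $\nu_n$ on cylinders of length $\ell$. The pattern $O_{d+1}$ is locally constant near every point with an injective orbit, hence $\nu_n$-almost everywhere. So for fixed $d$,
\begin{equation}\label{eq:approx}
\lim_{\ell\to\infty}h_{\nu_{n,\ell},\mathrm{cond}}(T,d)=h_{\nu_n,\mathrm{cond}}(T,d).
\end{equation}

Split the indices $n$ into consecutive finite sets $I_1,I_2,\dots$ with $\sum_{n\in I_k}w_nh_n\ge2k$. By \eqref{eq:lower} there are $d_1<d_2<\dots$ such that $h_{\nu_n,\mathrm{cond}}(T,d)>h_n/2$ for all $n\in I_k$ and $d\ge d_k$. By \eqref{eq:approx}, for each $n\in I_k$ we can choose $\ell$ so large that $\mu_n=\nu_{n,\ell}$ satisfies the same inequality for the finitely many $d$ with $d_k\le d<d_{k+1}$.

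Put $\mu=\sum_nw_n\mu_n$. Then $\mu(M_i)=p_i$. Also $h_\mu(T)=0$, because $\mu$ is carried by countably many periodic orbits. Conditioning in addition on the index $n$ can only decrease the conditional entropy. So for $d_k\le d<d_{k+1}$,
\[
\hc(T,d)\ge\sum_{n\in I_k}w_n\,h_{\mu_n,\mathrm{cond}}(T,d)\ge k ,
\]
which proves the theorem.\qed

\end{document}
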